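\documentclass[preprint,amsmath,amssymb]{revtex4-1}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Saturation and breakup of perturbed transverse dunes; a nonlinear theory of the dune skeleton model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The {\it dune skeleton model} represents a dune under steady wind as a row of $N$ coupled triangular cross sections.
Its wavy and broken states are known from simulations and from a reduction to $N=2$.
We analyze the full nonlinear equations.
Let $H$ be the dune height, $\tau=H/(1+H)$, $\rho$ the ratio of the downwind to the upwind diffusion coefficient, and $B/C$ the ratio of the upwind to the downwind slope length.
We prove that
i) for every $N\ge4$, stable wavy dunes emerge at the instability threshold if $\sqrt\tau<\rho<(B/C)\tau$ and do not emerge outside the closure of this window, with an explicit amplitude that is linear in the growth rate,
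ii) for $\rho<1/\tau$, a long dune with a small random crest perturbation of size $\eps$ breaks with probability tending to one, after a time proportional to $H(1+H)^2\ln(1/\eps)$, which we determine up to a bounded error,
iii) for $\rho=1$, the wavy phase is an effect of the finite spacing of the cross sections: the continuum model has no stable wavy dune, and beyond the critical length arbitrarily small perturbations break the dune in finite time.
\end{abstract}

\maketitle

\section{Introduction}
Under a wind of fixed direction, sand collects into barchans where it is scarce and into transverse ridges where it is plentiful \citep{mckee1979,livingstone1996}.
An isolated ridge breaks into barchans in water tanks \citep{reffet2010} and in simulations of sand transport \citep{parteli2011}, and a linear mechanism for this instability has been identified \citep{parteli2011,melo2012}.

The {\it dune skeleton model} (hereafter, {\it DS model}) of Niiya, Awazu, and Nishimori describes a ridge by ordinary differential equations for its two-dimensional cross sections (hereafter, 2D-CSs) \citep{niiya2010}.
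It shows a straight (ST), a wavy (WT), and a broken or barchan (B) phase.
For two 2D-CSs, a pitchfork and a Hopf bifurcation were found between these phases \citep{niiya2012a}.
Our starting point is the numerical study of up to $1800$ randomly perturbed 2D-CSs in Ref.~\citep{niiya2012b}.
It reported that a wider field favors breakup, that the crest roughness first decays as $t^{-3/2}$, and that the duration time of a ridge of height $H$ is fitted by $T_d\propto\exp(0.2H+48D_u)$, where $D_u$ is the upwind diffusion coefficient.
The mechanism that keeps a wavy dune stable was left open.

Later, Guignier et al.\ introduced the continuum version, called the crest line model, and obtained the linear stability diagram of the straight dune \citep{guignier2013}.
Nakao-Kusune et al.\ extended this analysis to oblique and bimodal winds \citep{nakao2020}.
Linear theory, however, cannot decide whether an unstable ridge saturates or breaks.
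To our knowledge, beyond two 2D-CSs this question has been studied only by simulation.

Here we treat it analytically.
We obtain the criterion for the onset of the WT phase, and its amplitude, for every $N\ge4$.
We then prove breakup from random perturbations and derive the duration time.
Last, for equal diffusion coefficients, we show that the WT phase is absent from the crest line model.

\section{Dune skeleton model}
The dune consists of $N$ similar triangles on a lateral ring with spacing $w$.
The $i$-th crest has windwise position $x_i$ and height $h_i$, and the two feet lie at
\[
u_i=x_i-\frac BAh_i,\qquad d_i=x_i+\frac CAh_i .
\]
The positive constants $A,B,C$ satisfy $B+C=1$ and $B>C$; their usual values are $1/10$, $4/5$, and $1/5$.
A fraction $T(h)=h/(1+h)$ of the over-crest flux $q$ is trapped.
The rest returns uniformly from upwind as $f^{in}=q\av{1-T(h)}$, where $\av\cdot$ is the lateral average.
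The equations of Ref.~\citep{niiya2012b} are
\begin{align*}
h_i\dot x_i&=q(BT(h_i)+C)-Cf^{in}+\sum_{j=i\pm1}(BJ_d+CJ_u),\\
h_i\dot h_i/A&=q(T(h_i)-1)+f^{in}+\sum_{j=i\pm1}(J_d-J_u).
\end{align*}
The lateral fluxes are given there as differences of squares, with one expression for each sign of $x_j-x_i$.
Both expressions factor into $J_u=D_um^u(u_j-u_i)/w^2$ and $J_d=D_dm^d(d_j-d_i)/w^2$, where $D_u,D_d>0$ and
\begin{equation}
\label{eq:m}
m^u=\frac{h_i+h_j}2-\frac A{2B}|x_j-x_i|,\qquad
m^d=\frac{h_i+h_j}2-\frac A{2C}|x_j-x_i| .
\end{equation}
Let $\nabla$ denote the difference quotient, taken from sites to bonds or from bonds to sites.
The model then reads
\begin{equation}
\label{eq:feet}
h\dot u=q\av{T(h)}+D_u\nabla(m^u\nabla u),\qquad
h\dot d=qT(h)+D_d\nabla(m^d\nabla d).
\end{equation}
Replacing $m^u$ and $m^d$ by $h$, and $\nabla$ by $\partial_y$, gives the crest line model \citep{guignier2013,nakao2020}.

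Put $S=h^2$ and $g(S)=2AqT(\sqrt S)$. Since $h=A(d-u)$,
\begin{equation}
\label{eq:S}
\dot S=g(S)-\av{g(S)}+2A\nabla(D_dm^d\nabla d-D_um^u\nabla u),
\end{equation}
so $\av S=H^2$ is conserved.
The derivative $g'=AqS^{-1/2}(1+\sqrt S)^{-2}$ is a product of positive, decreasing, convex functions, and $g'>0$, $g''<0$, $g'''>0$.

We call the dune {\it intact} while all heights are positive and neighboring bases $[u_i,d_i]$ overlap.
The {\it duration time} $T_d$ is the first time at which this fails, that is, the first annihilation of a 2D-CS.
(Our results also hold if each slope must overlap its neighbor, as in Ref.~\citep{niiya2012a}.)
In an intact dune, $u$, $d$, and $x$ change across a bond by at most $\max(h_i,h_{i+1})/A$. Hence, for a constant $K_1$,
\begin{equation}
\label{eq:apriori}
|\dot S_i-g(S_i)+\av{g(S)}|\le K_1(S_{i-1}+S_i+S_{i+1}).
\end{equation}
The sinuosity is measured by $Gap=\av{(x_{i+1}-x_i)^2}$.

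The straight dune is $h=H$, $x=qt/(1+H)$. We use the parameters
\[
\tau=\frac H{1+H},\qquad \rho=\frac{D_d}{D_u},\qquad
a=\frac{qA}{H(1+H)},\qquad b=a(1-\tau)=\frac{qA}{H(1+H)^2}=g'(H^2).
\]
Let $s=S-H^2$, let $Y_1$ be the deviation of $u$ from the straight dune, and put $Y_2=Y_1+s/(2AH)$.
Up to $O(s^2)$, the deviation of $d$ is $Y_2$ and that of $x$ is $X(Y)=CY_1+BY_2$.
Using $\av s=0$, we expand Eq.~(\ref{eq:feet}) as
\begin{equation}
\label{eq:Y}
\dot Y=M(-\nabla^2)Y+\NL(Y),\qquad
M(\Lambda)=\begin{pmatrix}a-D_u\Lambda&-a\\ a\tau&-a\tau-D_d\Lambda\end{pmatrix}.
\end{equation}
Here $\NL=R+Q+O(\|Y\|_\infty^3)$, where $Q$ is a quadratic polynomial map that commutes with lateral shifts, and the absolute values in Eq.~(\ref{eq:m}) give
\begin{equation}
\label{eq:R}
R(Y)=-\frac{Aw}{2H}\nabla\big(|\nabla X(Y)|\,\Gamma\,\nabla Y\big),\qquad
\Gamma={\rm diag}\Big(\frac{D_u}B,\frac{D_d}C\Big).
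\end{equation}
The map $\NL$ is not smooth.
However, it involves only three neighboring sites and one average of size $O(\av{s^2})$, and its terms contain at least two Lipschitz factors that vanish at $Y=0$.
For small $Y$ and $Y'$ we thus have
\begin{equation}
\label{eq:lip}
\begin{split}
\|\NL(Y)-\NL(Y')\|_\infty&\le K(\|Y\|_\infty+\|Y'\|_\infty)\|Y-Y'\|_\infty,\\
\av{|\NL(Y)|^2}^{1/2}&\le K\|Y\|_\infty\av{|Y|^2}^{1/2},
\end{split}
\end{equation}
uniformly in $N$. The letters $K$ and $c$ denote positive constants that may change from line to line.

\section{Results}
We begin by recalling the linear theory, which is that of Refs.~\citep{guignier2013,nakao2020} with $k^2$ replaced by an eigenvalue $\Lambda$ of $-\nabla^2$:
\[
{\rm tr}\,M=b-(D_u+D_d)\Lambda,\qquad
\det M=\Lambda[D_uD_d\Lambda-a(D_d-\tau D_u)].
\]
The straight dune is linearly stable when $\Lambda_1=(4/w^2)\sin^2(\pi/N)$ exceeds
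\begin{equation}
\label{eq:threshold}
\Lambda_c=\max(\Lambda_s,\Lambda_o),\qquad
\Lambda_s=\frac{a(\rho-\tau)}{D_d},\qquad \Lambda_o=\frac b{D_u+D_d}.
\end{equation}
The difference $\Lambda_s-\Lambda_o$ has the sign of $\rho^2-\tau$.
The onset is therefore stationary for $\rho>\sqrt\tau$ and oscillatory for $\rho<\sqrt\tau$.
For $q=0.5$, $D_u=D_d=0.1$, $w=1$, and $N=1000$, the threshold is $H\approx22.6$, between the WT point $H=21$ and the ST point $H=30$ of Ref.~\citep{niiya2012b}.

\medskip
First, we determine what happens just beyond this threshold.
Let $n=N/2$ for even $N$ and $n=N$ for odd $N$. Put $\vartheta_0=\pi/(2n)$ and
\begin{equation}
\label{eq:kappa}
\kappa=\frac{AD_d}{2HBC}\,\frac{B\tau-C\rho}{\rho^2-\tau},\qquad
F_-=\frac{3\csc\vartheta_0-\csc3\vartheta_0}{4n},\qquad
F_+=\frac{3\cot\vartheta_0-\cot3\vartheta_0}{4n}.
\end{equation}
Both $F_\pm$ equal $4/(3\pi)+O(N^{-4})$.
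Dune shapes are considered at fixed $\av S$ and up to windwise translation.

\medskip\noindent
{\bf Result 1.} {\it
Fix $N\ge4$ and a marginal point $(H,q,D_u,D_d)$, at which $\Lambda_1=\Lambda_c$.
Consider sufficiently close parameters whose largest linear growth rate $\sigma$ is positive.
There is a neighborhood $\mathcal U$ of the straight dune, independent of $\sigma$, with the following properties.
\begin{description}
\item[I)] If $\sqrt\tau<\rho<(B/C)\tau$, almost every dune starting in $\mathcal U$ stays intact forever, and
\begin{equation}
\label{eq:gap}
\frac{(1+o(1))\,\sigma^2}{8\kappa^2\Lambda_c^2F_+^2}\le\liminf_{t\to\infty}Gap\le
\limsup_{t\to\infty}Gap\le\frac{(1+o(1))\,\sigma^2}{8\kappa^2\Lambda_c^2F_-^2},
\end{equation}
where $o(1)\to0$ at the marginal point.
There are also $2n$ asymptotically stable, steadily migrating wavy dunes whose $Gap$ is given by the right-hand side.
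\item[II)] If $\rho<\sqrt\tau$ or $\rho>\max\{\sqrt\tau,(B/C)\tau\}$, almost every dune starting in $\mathcal U$ leaves $\mathcal U$, however small $\sigma$ is.
\end{description}}

\noindent{\it Proof. Step 1: reduction.}
Since $\NL$ is only Lipschitz, we reduce the equations directly.
Remove the mean of $Y$ and write $Y=z+v$, where $z=\Pi Y$ is the spectral projection onto the eigenvalues with real part $\sigma$.
These eigenvalues belong to the Fourier modes $\pm1$, and all others are uniformly stable.
Choose Euclidean norms in which the linear flow satisfies $d|z|/dt=\sigma|z|$ and $d|v|/dt\le-\gamma|v|$, with $\gamma>0$ fixed.
The nonlinear terms are bounded by $K(|z|^2+|v|^2)$.

Let $\mathcal P=\{|v|\le(4K/\gamma)|z|^2\}$, and work in a small fixed ball.
Outside $\mathcal P$ and on its boundary, $d|v|/dt\le-\gamma|v|/2$.
On the boundary we also have $d|z|^2/dt\ge-\gamma|z|^2/4$.
Thus no solution leaves $\mathcal P$ while it is in the ball.

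A solution that stays in the ball and never enters $\mathcal P$ is $O(e^{-\gamma t/4})$.
Suppose that two such solutions have the same $v(0)$ and different $z(0)$.
By Eq.~(\ref{eq:lip}), their difference remains in the cone $|\Delta v|\le|\Delta z|$, in which $d|\Delta z|/dt\ge-\gamma|\Delta z|/8$.
This contradicts their decay rate.
By Fubini's theorem, these solutions start from a null set, which we discard together with $Y=0$.

In $\mathcal P$ we have $v=O(|z|^2)$.
Moreover, $Q(z)$ contains only the Fourier modes $0,\pm2$, so $\Pi Q(z)=0$ for $N\ge4$. Hence
\begin{equation}
\label{eq:reduced}
\dot z=M(\Lambda_1)z+\Pi R(z)+O(|z|^3).
\end{equation}

{\it Step 2: stationary onset.}
Let $\rho>\sqrt\tau$.
Let $e$ and $l$ be the right and left eigenvectors of $M(\Lambda_1)$ for $\sigma$, with $X(e)=1$ and $le=1$.
At the marginal point,
\[
M=a\begin{pmatrix}\tau/\rho&-1\\ \tau&-\rho\end{pmatrix},\qquad
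e=\frac{(\rho,\tau)^{\rm T}}{C\rho+B\tau},\qquad
l=\frac{C\rho+B\tau}{\rho^2-\tau}(\rho,-1),
\]
and $-(A/2H)\,l\Gamma e=\kappa$.
We use the latter expression to define $\kappa$ at nearby parameters.
With $z_i=e\phi_i$, Eq.~(\ref{eq:reduced}) is, up to $O(|\phi|^3)$, the gradient flow of
\[
-\frac\sigma2\av{\phi^2}+\frac{\kappa w}3\av{|\nabla\phi|^3}
\]
on the first Fourier mode.
Write $\phi_{i+1}-\phi_i=Z\sin(2\pi i/N+\theta)$ with $Z>0$.
Then $\av{\phi^2}=Z^2/(2w^2\Lambda_1)$ and $Gap=Z^2/2+O(Z^3)$, and we obtain
\begin{equation}
\label{eq:amp}
\dot Z=\sigma Z-2\kappa\Lambda_1F(\theta)Z^2+O(Z^3),\qquad
\dot\theta=-\tfrac23\kappa\Lambda_1F'(\theta)Z+O(Z^2),
\end{equation}
where $F(\theta)=\av{|\sin(2\pi i/N+\theta)|^3}$.

Modulo $\pi$, the angles $2\pi i/N$ take $n$ equally spaced values, so $F$ has period $2\vartheta_0$.
Put $\theta=\vartheta_0+\vartheta$ with $|\vartheta|\le\vartheta_0$.
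Summing $4\sin^3y=3\sin y-\sin3y$ over these angles gives
\[
F=\frac1{4n}\Big(\frac{3\cos\vartheta}{\sin\vartheta_0}-\frac{\cos3\vartheta}{\sin3\vartheta_0}\Big),\qquad
F'=\frac{3\sin\vartheta\,(\sin^2\vartheta_0-\sin^2\vartheta)}{n\sin3\vartheta_0}.
\]
Thus $0<F_-\le F\le F_+$, and $F$ has $2n$ nondegenerate minima on the circle, corresponding to $\vartheta=0$.

If $\kappa<0$, then $\dot Z\ge cZ^2$ in $\mathcal P$, and the solution leaves the ball.
If $\kappa>0$, take for $\mathcal U$ a sufficiently smaller ball.
Before the solution enters $\mathcal P$, $|v|$ decreases and $|z|^2\le K|v|$.
Afterwards, $Z$ decreases whenever it exceeds $K\sigma$.
The solution therefore stays in the original ball, and comparison of Eq.~(\ref{eq:amp}) with logistic equations yields Eq.~(\ref{eq:gap}).

For $\kappa>0$, the truncated system (\ref{eq:amp}) has a fixed point at each minimum of $F$.
Its amplitude is $Z=\sigma/(2\kappa\Lambda_1F_-)$, and its eigenvalues are $-\sigma$ and $-\sigma F''/(3F_-)$.
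At these points no difference $\phi_{i+1}-\phi_i$ vanishes, so the signs in Eq.~(\ref{eq:m}) are locally fixed and the full equations are smooth.
Put $z=\sigma\tilde z$ and $v=\sigma^2\tilde v$. The steady-state equations, divided by $\sigma^2$, become
\[
\tilde z+\Pi R(\tilde z)=O(\sigma),\qquad
M(-\nabla^2)\tilde v+(1-\Pi)(R+Q)(\tilde z)=O(\sigma),
\]
with means removed and errors bounded in $C^1$.
The limiting Jacobian is block triangular and invertible, so each fixed point persists by the implicit function theorem.
At the resulting state, the Jacobian of Eq.~(\ref{eq:Y}) differs from $M(-\nabla^2)$ by $O(\sigma)$.
Its two small eigenvalues are those above up to $o(\sigma)$, and the others remain stable. This proves I).

{\it Step 3: oscillatory onset.}
Let $\rho<\sqrt\tau$. Then $M(\Lambda_1)=\sigma+\omega J$ with $\omega>0$ and $J^2=-1$, and $\Pi$ projects onto the whole first Fourier mode.
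Give $\mathbb R^2$ the inner product $(y,y')=X(y)X(y')+X(Jy)X(Jy')$, for which $J$ is a rotation.
With $|z|^2=\av{(z,z)}$, summation by parts in Eq.~(\ref{eq:reduced}) gives
\begin{equation}
\label{eq:hopf}
\frac12\frac{d|z|^2}{dt}=\sigma|z|^2+\frac{Aw}{2H}\av{|X(\nabla z)|\,(\nabla z,\Gamma\nabla z)}+O(|z|^4).
\end{equation}
Define $\alpha$ by $X(\alpha)=1$ and $X(J\alpha)=0$, and let $\beta=J\alpha$.
These vectors are orthonormal, and $X(y)=(\alpha,y)$.
At the marginal point, the linear flow on each bond is $\nabla z=r(\alpha\cos\psi+\beta\sin\psi)$ with $\dot\psi=\omega$.
The average of $|X(\nabla z)|(\nabla z,\Gamma\nabla z)$ over $\psi$ is
\[
\frac{r^3}{3\pi}\big[4(\alpha,\Gamma\alpha)+2(\beta,\Gamma\beta)\big]
=\frac{2r^3}{3\pi}\big[{\rm tr}\,\Gamma+X(\Gamma\alpha)\big].
\]
The condition $X(M\alpha)=0$ reads
\[
[C(a-D_u\Lambda_o)+Ba\tau]\,\alpha_1=[Ca+B(a\tau+D_d\Lambda_o)]\,\alpha_2 .
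\]
Both brackets are positive, because $D_u\Lambda_o<b<a$.
Since $X(\alpha)=1$, both components of $\alpha$ are positive, and so is the average.

Over one period, $z$ differs from the marginal linear flow by a small relative error.
Integrating Eq.~(\ref{eq:hopf}) thus gives $|z(t+2\pi/\omega)|^2\ge|z(t)|^2+c|z(t)|^3$, and the solution leaves the ball.
This completes II). \done

The wavy dune is therefore stabilized by the absolute values in Eq.~(\ref{eq:m}).
A given offset between neighbors removes a larger share of the overlap on the short downwind slope than on the long upwind slope, and so it mainly weakens the destabilizing transport.
The ratio $B/C$, which is absent from the dispersion relation, decides whether this is enough.
For $H=30$ and $D_d=0.1$, the window is approximately $0.026<D_u<0.102$.
The amplitude is proportional to $\sigma$, and not to $\sqrt\sigma$ as in a smooth pitchfork.
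Such scaling is known for Hopf bifurcations with second-order modulus terms \citep{zazo2020}.

\medskip
Second, we consider the initial condition
\[
h_i(0)=H,\qquad x_i(0)=\eps\xi_i,
\]
where the $\xi_i$ are independent and uniform on $[0,1]$.
Reference~\citep{niiya2012b} used it with $\eps=H/10$.

\medskip\noindent
{\bf Result 2.} {\it
Assume $\rho<1/\tau$. Let $(\nu,p)=(2,\frac12)$ if $D_u=D_d$ and $(\nu,p)=(1,1)$ otherwise, and put
\begin{equation}
\label{eq:Td}
t_\eps=\frac{H(1+H)^2}{qA}\Big(\nu\ln\frac1\eps+p\ln\ln\frac1\eps\Big).
\end{equation}
There is a constant $K_*$, independent of $\eps$ and $N$, such that
\[
\lim_{\eps\to0}\ \liminf_{N\to\infty}\ {\rm Prob}\big(|T_d-t_\eps|\le K_*\big)=1 .
\]}

\noindent{\it Proof.}
We absorb $w^{-2}$ into $D_u$ and $D_d$ and set $w=1$.
Constants are independent of $\eps$ and $N$, and $o(1)$ refers to $N\to\infty$ followed by $\eps\to0$.
The plan is to show that the deepest depression of the ridge has size
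\[
W(t)=\eps^\nu e^{bt}(1+t)^{-p},
\]
and that it erodes to the ground while most of the ridge is still almost undisturbed.

{\it Step 1: the linear propagator.}
Let $G_t$ be the kernel on $\mathbb Z$ with symbol $e^{tM(\Lambda)}$, where $\Lambda=4\sin^2(k/2)$ and $|k|\le\pi$.
For $\Lambda>0$ we have ${\rm tr}\,M<2b$ and
\[
\det(b-M)=\Lambda[a(D_u-\tau D_d)+D_uD_d\Lambda]>0,
\]
so both eigenvalues $\sigma_\pm$ have real part less than $b$.
Near $k=0$ they are simple, with $\sigma_+=b-(D_u-\tau D_d)k^2/(1-\tau)+O(k^4)$ and $\sigma_-=O(k^2)$.
Hence $|e^{tM}|\le Ke^{(b-ck^2)t}$.
By Duhamel's formula, $\partial_ke^{tM}$ obeys the same bound with an extra factor $|k|t$.
We apply Parseval's identity and the inequality $\|f\|_1\le K(r^{1/2}\|f\|_2+r^{-1/2}\|jf_j\|_2)$ with $r=\sqrt{1+t}$.
For $0\le m\le3$ this gives
\begin{equation}
\label{eq:kernel}
\|\nabla^mG_t\|_1\le Ke^{bt}(1+t)^{-m/2},\qquad
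\|\nabla^mG_t\|_2\le Ke^{bt}(1+t)^{-m/2-1/4}.
\end{equation}
On the ring the kernel is periodized.
The first bound is unchanged, and the second holds on any bounded time interval once $N$ is large.

{\it Step 2: the seed of the height perturbation.}
Let $P_t$ be the kernel of $e^{tD_u\nabla^2}$.
Put $\chi=\eps P_t*\xi$, $Y^0=(\chi,\chi)^{\rm T}$, and $\tilde Y=Y-Y^0$.
By Eq.~(\ref{eq:lip}),
\[
\NL(Y^0+\tilde Y)-\NL(Y^0)-\NL(\tilde Y)=O(\eps\|\tilde Y\|_\infty);
\]
to see this, compare $Y^0+\tilde Y$ with the larger of its two summands.
Thus $\tilde Y(0)=0$ and
\begin{equation}
\label{eq:tilde}
\dot{\tilde Y}=M(-\nabla^2)\tilde Y+f_1+f_2+\NL(\tilde Y)+O(\eps\|\tilde Y\|_\infty),
\end{equation}
where, with $\Phi=|\nabla\chi|\nabla\chi$,
\[
f_1=(D_d-D_u)\binom01\nabla^2\chi,\qquad
f_2=\NL(Y^0)=-\frac A{2H}\Gamma\binom11\nabla\Phi .
\]
The leading source is $f_\nu$. Its response is $Y^1(t)=\int_0^tG_{t-t'}*f_\nu(t')\,dt'$.

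We use three seminorms, labeled by their decay exponents.
Let $\|Y\|_{(0)}$ and $\|Y\|_{(1/2)}$ be the suprema of $|Y|$ and $|\nabla Y|$ over all sites and realizations, and let $\|Y\|_{(1/4)}=(\mathbb E\av{|Y|^2})^{1/2}$. We claim that
\begin{equation}
\label{eq:Y1}
\|Y^1(t)\|_{(j)}\le KW(t)(1+t)^{-j},\qquad j=0,\tfrac14,\tfrac12 .
\end{equation}
The source $f_\nu$ is a difference of order $2p$ of a field, $\chi$ or $\Phi$, that is bounded by $\eps^\nu$.
So the cases $j=0,\frac12$ follow by integrating Eq.~(\ref{eq:kernel}).

For $j=\frac14$, note that the expectation of this field is uniform and is removed by $\nabla$.
Changing one variable $\xi_m$ changes the field at $i$ by at most $\eps^\nu r_{i-m}$, where $r=P_{t'}$ or $2|\nabla P_{t'}|$, so that $\|r\|_1\le4$.
The Efron--Stein inequality \citep{efron1981,steele1986} bounds the variance of a function of independent variables by $\frac12\sum c_m^2$, if the $m$-th variable can change the function by at most $c_m$.
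Together with Young's inequality, it gives
$\|G_{t-t'}*f_\nu(t')\|_{(1/4)}\le K\eps^\nu\|\nabla^{2p}G_{t-t'}\|_2$.
This proves Eq.~(\ref{eq:Y1}).

{\it Step 3: a pattern that attains the bound.}
Let $s^1=2AH(Y^1_2-Y^1_1)$.
We show that there is $c_0>0$ such that, for each large $t$, some $\xi\in[0,1]^{\mathbb Z}$ gives
\begin{equation}
\label{eq:low}
s^1_0(t)\le-3c_0W(t).
\end{equation}

For $\nu=1$, we have $s^1=\mathcal K*\xi$, where $\mathcal K$ has the symbol
\[
2AH\eps(D_u-D_d)\Lambda\,\frac{e^{\sigma_+t}-e^{\sigma_-t}}{\sigma_+-\sigma_-}.
\]
Its value at $k=0$ shows that $\sum\mathcal K_j=0$, and its value at $k=t^{-1/2}$ shows that $\|\mathcal K\|_1\ge cW(t)$.
Take $\xi_j=1$ where $\mathcal K_{-j}<0$ and $\xi_j=0$ elsewhere. Then $s^1_0=-\|\mathcal K\|_1/2$.

For $\nu=2$, write $D=D_u=D_d$. Then
\[
\dot s^1=(b+D\nabla^2)s^1-\mu\nabla\Phi,\qquad \mu=A^2D(1/C-1/B)>0 .
\]
Take $\xi_i=0$ for $i\le0$, followed by repetitions of $1,\frac12,0$.
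In the fully periodic pattern, the steps $1,-\frac12,-\frac12$ decay as $e^{-3Dt}$, and $\Phi$ has mean $\eps^2e^{-6Dt}/6$.
The actual $\Phi$ differs from the restriction of this periodic field to the right half-line by at most $K\eps^2\sum|j|P_t(j)$ in $\ell^1$.
Hence $\Phi$ is a step function of height $\eps^2e^{-6Dt}/6$ plus a sequence whose partial sums are $O(\eps^2(1+t))$.
We sum the latter by parts and use $\|\nabla^2P_t\|_1\le K/(1+t)$ to obtain
\[
s^1_0(t)=-\frac{\mu\eps^2}6\int_0^te^{b(t-t')-6Dt'}P_{t-t'}(0)\,dt'+O\Big(\frac{\eps^2e^{bt}}{1+t}\Big).
\]
Since $P_t(0)\sim(4\pi Dt)^{-1/2}$, Eq.~(\ref{eq:low}) follows.

{\it Step 4: growth to a fixed size.}
Fix a small $\delta>0$ and define $t_1$ by $W(t_1)=\delta$. Then $t_1=t_\eps+O(1)$.
Equation~(\ref{eq:lip}) gives $\|\NL(\tilde Y)\|_{(j)}\le K\|\tilde Y\|_{(0)}\|\tilde Y\|_{(j)}$; for $j=\frac12$, apply it to $\tilde Y$ and its lateral shift.
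By Eqs.~(\ref{eq:kernel}) and (\ref{eq:tilde}),
\[
\|\tilde Y-Y^1\|_{(j)}\le K\int_0^te^{b(t-t')}
\big(\|\tilde Y\|_{(0)}\|\tilde Y\|_{(j)}+\eps\|\tilde Y\|_{(0)}+\eps^{\nu+1}\big)\,dt',
\]
where the last term accounts for $f_2$ when $\nu=1$.
As long as $\tilde Y$ satisfies Eq.~(\ref{eq:Y1}) with twice the constant, and $t\le t_1$, the right-hand side is at most
\[
KW^2(1+t)^{-j}+K\eps(1+t)^2W\le K(\delta+o(1))W(1+t)^{-j}.
\]
For small $\delta$, continuity therefore extends the doubled bounds up to $t_1$, and $\|s-s^1\|_\infty\le c_0\delta$ at that time.
In particular, $T_d>t_1$.

For fixed $\eps$, $s^1_0(t_1)$ is continuous in $\xi$ in the product topology.
By Eq.~(\ref{eq:low}), a nonempty open set of values on a finite block of sites forces $s^1\le-2c_0\delta$ at its center.
Disjoint blocks are independent, so such a block occurs with probability tending to one as $N\to\infty$.
Using Markov's inequality for $\av{s^2}$, we conclude that at time $t_1$, with probability $1-o(1)$,
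\begin{equation}
\label{eq:state}
\|s\|_\infty\le K\delta,\qquad \min_is_i\le-c_0\delta,\qquad
\av{s^2}=o(1),\qquad \|\nabla Y\|_\infty=o(1).
\end{equation}

{\it Step 5: erosion to the ground.}
Assume Eq.~(\ref{eq:state}).
Any solution of $\dot S=g(S)-g(H^2)$ starting at or below $H^2-c_0\delta$ reaches zero within the time $t_2=H^2/[g(H^2)-g(H^2-c_0\delta)]$.
Suppose, for contradiction, that the dune is intact on $[t_1,t_1+t_2+1]$.
On this interval Eq.~(\ref{eq:apriori}) bounds all $S_i$ by a constant $S_+$, and concavity gives
\[
\av{g(S)}\ge H^2g(S_+)/S_+=:2\gamma_0 .
\]
Fix $\eta>0$ with $2\eta<\min(\gamma_0,H^2)$ and $g(2\eta)+10K_1\eta\le\gamma_0$.

While $\min S_i\ge\eta$, the equations for $(u,S)$ are Lipschitz in the supremum norm, uniformly in $N$.
Comparing the solution with its lateral shift shows that $\|\nabla Y\|_\infty$ remains $o(1)$.
Equation~(\ref{eq:S}) becomes $\dot S_i=g(S_i)-\av{g(S)}+o(1)$, and Gronwall's inequality keeps $\av{s^2}=o(1)$.
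Therefore $\dot S_i=g(S_i)-g(H^2)+o(1)$, and $\min S_i$ reaches $\eta$ by the time $t_1+t_2$, say at site $0$.

At that moment the weighted mean $\bar S=\frac13\sum_{j\in\mathbb Z}2^{-|j|}S_j$ equals $\eta+o(1)\le2\eta$.
From then on, Eq.~(\ref{eq:apriori}) and Jensen's inequality give
\[
d\bar S/dt\le g(\bar S)+5K_1\bar S-2\gamma_0\le-\gamma_0 .
\]
So $\bar S$ becomes negative within unit time, which is impossible.
Hence $t_1<T_d\le t_1+t_2+1$. \done

In this regime the leading duration time is cubic in $H$, and not exponential.
The logarithmic slope of $H(1+H)^2$ falls from $0.26$ to $0.15$ over $11\le H\le20$, where Ref.~\citep{niiya2012b} observed breakup.
This is compatible with the exponent $0.2$ fitted there, although those simulations used finite $\eps$ and $N$.
The factor $\nu=2$ arises because, for $D_u=D_d$, a displacement of the crest changes the heights only through the non-smooth term $R$.

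The same estimates confirm the diffusive origin of the initial decay that was proposed in Ref.~\citep{niiya2012b}.
For $D_u=D_d=D$ and $t\le(2b)^{-1}\ln(1/\eps)$, Step 4 gives $\nabla x=\nabla\chi+O(\eps^{3/2})$.
Thus, for $w=1$ and $N\to\infty$,
\[
\mathbb E\,Gap(t)=\frac{\eps^2}{24\pi}\int_{-\pi}^{\pi}\Lambda e^{-2D\Lambda t}dk+O(\eps^{5/2})
\sim\frac{\eps^2}{48\sqrt\pi\,(2Dt)^{3/2}}
\]
for large $t$ in this range.

\medskip
Finally, we examine the role of the spacing $w$.
The crest slope $\sqrt{Gap}/w$ in Eq.~(\ref{eq:gap}) is proportional to $1/w$, which suggests that saturation is lost in the continuum.
We show this, with no restriction on the amplitude, for $D_u=D_d=D$.
The crest line model on a ring of length $L$ then gives the closed equation
\begin{equation}
\label{eq:pde}
S_t=DS_{yy}+g(S)-\av{g(S)}.
\end{equation}
Its energy $E[S]=\av{DS_y^2/2-\mathcal G(S)}$, where $\mathcal G(S)=\int_0^Sg$, satisfies $\dot E=-\av{S_t^2}$.
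If $S$ is uniform, $x$ obeys the diffusion equation with a constant drift, and the crest becomes straight.

\medskip\noindent
{\bf Result 3.} {\it
Every positive nonuniform steady state of Eq.~(\ref{eq:pde}) is linearly unstable.
Every smooth positive nonuniform profile with $\av S=H^2$ and $E[S]\le E[H^2]$ reaches $\min S=0$ in finite time.
For $L>2\pi\sqrt{D/b}$, this includes $S=H^2+\eps\cos(2\pi y/L)$ for all small $\eps\ne0$.}

\medskip
The steady states of Eq.~(\ref{eq:pde}) also occur in thin-film equations, and the test function in Step 1 is due to Laugesen and Pugh \citep{laugesen2000,laugesen2002}.
They proved the energy comparison of Step 2 for a range of power-law nonlinearities \citep{laugesen2002}.
Our $g$ is not a power, and the argument below uses only the signs of its derivatives.

\medskip\noindent{\it Proof. Step 1: instability.}
The linearization about a steady state is self-adjoint on functions of zero mean, with quadratic form $\av{\phi(D\phi''+g'(S)\phi)}$.
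For $\phi=S''$, differentiating the steady equation twice gives $D\phi''+g'(S)\phi=-g''(S)S'^2$.
The form then equals
\[
-\av{g''(S)S'^2S''}=\tfrac13\av{g'''(S)S'^4}>0,
\]
so there is a positive eigenvalue.

{\it Step 2: every nonuniform steady state $S\ge0$ with $\av S=H^2$ has $E[S]>E[H^2]$.}
The steady equation describes an oscillator in a strictly convex potential.
The profile thus consists of mirror images of one decreasing piece, which we place on $[0,\ell]$.

The function $\psi=-S'$ is positive inside this interval, vanishes at its ends, and solves $D\psi''+V\psi=0$, where $V=g'(S)$ increases with $y$.
Let a hat denote the reflection $y\mapsto\ell-y$. On $(0,\ell/2)$,
\[
D(\psi'\hat\psi-\psi\hat\psi')'=(\hat V-V)\psi\hat\psi>0,
\]
and the Wronskian vanishes at $0$.
So $\psi/\hat\psi$ increases to its value $1$ at $\ell/2$, and $\psi<\hat\psi$.
Put $s=S-H^2$.
It follows that $s+\hat s$ increases on $[0,\ell/2]$.
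Since its integral is zero, it changes sign at one point $y_*$. Let $s_*=s(y_*)>0$.

Multiplying the steady equation by $s$ gives $D\av{S'^2}=\av{sg(S)}$. Hence $E[S]-E[H^2]=\av{\Omega(s)}$, where
\[
\Omega(r)=\frac r2\big[g(H^2+r)+g(H^2)\big]-\int_0^rg(H^2+r')\,dr' .
\]
We have $\Omega(0)=\Omega'(0)=0$ and $\Omega''(r)=rg''(H^2+r)/2$.
Let $\Psi$ be the odd function that equals $\Omega$ for $r\ge0$.
Because $g''<0$, the even function $\Psi'$ decreases with $|r|$.
Because $g'''>0$, we have $\Omega>\Psi$ for $r<0$. On $[0,\ell/2]$,
\[
\Psi(s)+\Psi(\hat s)=\int_{-\hat s}^{s}\Psi'(r)\,dr\ge\Psi'(s_*)(s+\hat s).
\]
Indeed, for $y<y_*$ we have $s_*\le s\le-\hat s$, so the integral runs backward over values $\Psi'\le\Psi'(s_*)$.
For $y>y_*$ we have $-s_*\le-\hat s\le s\le s_*$, so it runs forward over values $\Psi'\ge\Psi'(s_*)$.
Integration over $y$ yields $\av{\Omega(s)}>\av{\Psi(s)}\ge0$.

{\it Step 3: breakup.}
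By Step 2, the initial profile is not steady, so its energy falls strictly below $E[H^2]$.
Since $g$ is bounded, the solution continues as long as $\min S$ stays away from zero.
Suppose that it is positive for all time.
Because $E\ge-2AqH^2$, there are times $t_m\to\infty$ at which $\av{S_t^2}\to0$.
At these times Eq.~(\ref{eq:pde}) bounds $S_{yy}$ in $L^2$.
A subsequence therefore converges in $C^1$ to a steady state $S\ge0$ with mean $H^2$ and energy less than $E[H^2]$.
This contradicts Step 2.

The last assertion follows from
$E[H^2+\eps\cos(2\pi y/L)]-E[H^2]=\frac14\eps^2(4\pi^2D/L^2-b)+O(\eps^3)$. \done

\section{Conclusion}
We have followed perturbed transverse dunes in the {\it DS model} beyond the linear stage and shown that
i) for every $N\ge4$, the instability saturates at onset in the window $\sqrt\tau<D_d/D_u<(B/C)\tau$, with the sinuosity (\ref{eq:gap}), and does not saturate at small amplitude outside it,
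ii) for $D_u>\tau D_d$, small random perturbations break a long ridge at the time (\ref{eq:Td}), and
iii) for $D_u=D_d$, the continuum model has no WT phase, and arbitrarily small perturbations can break any ridge longer than the critical length.

For $D_u=D_d$, the stable wavy dunes of the {\it DS model} thus depend on the finite width of the 2D-CSs.
To apply them to natural barchanoid ridges, one must interpret $w$ as a physical length or supply another saturation mechanism.

Several questions remain.
Result 1 excludes the two borderline ratios and does not describe the oscillations of finite-amplitude wavy dunes seen in simulations.
Result 2 does not cover $D_u\le\tau D_d$.
This range includes the regime in which a finite wavelength grows fastest, which is thought to be the relevant one for aeolian dunes \citep{nakao2020}.
Whether Result 3 extends to unequal diffusion coefficients is also open.

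\end{document}
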